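# Optimal Non-Reciprocal Transmission of an Imperfectly Chiral Quantum Dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly how much non-reciprocity a passive reciprocal circuit can obtain from one chirally coupled quantum dot transition, allowing for imperfect directionality, loss, dephasing, spectral wandering, blinking and saturation. Any non-zero directionality suffices to cancel the reverse transmission at all powers and detunings. We find the largest forward transmission compatible with this cancellation, together with a circuit that reaches it. If at least 93.3% of the guided emission travels one way, this optimum equals that of a perfectly chiral dot. We also obtain the maximum weak-field transmission contrast, and show that the maximum contrast at high power falls as the inverse square root of the power, whereas in a bare waveguide it falls as the inverse power. The results are analytic and assume a two-level emitter in a broadband circuit.

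---

A two-level emitter in a single-mode waveguide is an optical element that responds to individual photons [1]. When its dipole is circular and the guided field is locally rotating, it couples unequally to the two propagation directions and the transmission becomes non-reciprocal [2]. Hurst *et al.* observed this with a quantum dot (QD) in a nanobeam [3]. They measured direction-dependent transmission dips of a few per cent, and used a numerical model to attribute an opposite asymmetry in reflection to saturation.

Stronger effects have been pursued in two ways. The first is to remove the reverse wave by critical coupling [4–6]. This gave 10.7 dB of isolation with a QD in an open microcavity [7], but the extinction is spoiled by detuning, noise and saturation. The second is to place the emitter in a Mach–Zehnder interferometer [8], where one path can be made dark provided the coupling is perfectly chiral. The effects of imperfect directionality have been analysed for particular devices [9,10]. Remedies include driving an additional transition [11] and changing the dipole polarisation [12,13]. A beam splitter can also merge the two outputs of a partially chiral emitter into one effective channel [14], although isolation further requires control of the reverse path.

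These studies each treat a chosen geometry, and we know of none that gives the best performance over all geometries. In this paper we solve that problem for three figures of merit: the forward transmission at perfect isolation, the weak-field contrast and the strong-field contrast. In each case we prove an upper bound and construct a circuit that reaches it. The idea of optimising a non-reciprocal element over its reciprocal embeddings is due to Mason [15], who treated linear networks. Our use of time-reversed modes is related to the field bounds of Refs. [16,17]. Here the element is a noisy, saturable emitter, and its incoherent emission counts as transmitted light.

The QD transition decays at rate $\Gamma$, with fractions $\beta_R=\beta\beta_d$ and $\beta_L=\beta(1-\beta_d)$ entering the two directions of the waveguide. We take $\beta_d\ge1/2$ and define

$$
\mu=2\sqrt{\beta_d(1-\beta_d)},\qquad X_0=\sqrt{\beta_R}+\sqrt{\beta_L},\qquad Y_0=\sqrt{\beta_R}-\sqrt{\beta_L}, \tag{1}
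$$

so that $X_0^2=\beta(1+\mu)$ and $Y_0^2=\beta(1-\mu)$. The dipole coherence decays at rate $\Gamma_2\geq\Gamma/2$, and $\eta=\Gamma/2\Gamma_2$. The laser detuning is $\Delta\Gamma_2$. Slow spectral wandering is included by an average $\langle\cdot\rangle$ over an arbitrary distribution of $\Delta$. Blinking leaves the QD active with probability $q>0$.

Both ends of the waveguide are joined to a linear, passive, reciprocal circuit whose response is flat over the frequencies involved. Two of its ports are used, and a laser carrying $n$ photons per lifetime enters one of them. We first consider *single-pass* circuits, which do not return emitted light to the QD and so leave $\Gamma$, $\beta$ and $\mu$ unchanged. Circuits with feedback are treated afterwards.

The fraction of the flux entering port $k$ that leaves port $j$ is (see *Methods*)

$$
T_{jk}=|S_{jk}|^2-4\,\mathrm{Re}\!\left[S_{jk}^*\,d_j\kappa_k\,g(n|\kappa_k|^2)\right]+4|d_j\kappa_k|^2\,p(n|\kappa_k|^2), \tag{2}
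$$

$$
g(m)=q\left\langle\frac{\eta(1+i\Delta)}{1+\Delta^2+8\eta m}\right\rangle,\qquad p=\mathrm{Re}\,g . \tag{3}
$$

Here $S$ is the scattering matrix without the QD, $\kappa_k$ is the coupling from port $k$ to the QD, and $d_j$ is the coupling from the QD to port $j$. We write $t=S_{12}=S_{21}$, $T_\to=T_{21}$, $T_\leftarrow=T_{12}$ and $p_0=p(0)$.

Passivity and reciprocity restrict these coefficients in a simple way. The achievable values are exactly

$$
S_{jk}=u_j\cdot u_k,\qquad d_j=u_j\cdot z,\qquad \kappa_j=u_j\cdot z^*,\qquad z=\frac{X_0e_1+iY_0e_2}{\sqrt2}, \tag{4}
$$

where $u_1,u_2$ are any two orthonormal vectors in $\mathbb C^N$, the $e_l$ are the standard basis vectors, and $u\cdot v=\sum_l u_lv_l$ involves no conjugation.

Equation (4) also describes the hardware. Joining the ends of the waveguide on a 50:50 coupler forms a Sagnac loop, whose two arms $e_1$ and $e_2$ address the even and odd standing waves. The remaining arms are plain mirrors. An interferometer then maps the two ports onto the superpositions $u_1$ and $u_2$. The optimal circuits mix each standing wave with a mirror arm on a beam splitter:

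$$
f_x=\cos\phi\,e_1+\sin\phi\,e_3,\qquad f_y=\cos\psi\,e_2+\sin\psi\,e_4 . \tag{5}
$$

This lowers the two couplings independently, to $X=X_0\cos\phi$ and $Y=Y_0\cos\psi$.

Our main result concerns perfect isolation. At any non-zero power, $T_\leftarrow=0$ if and only if $t=0$ and $d_1\kappa_2=0$. These conditions involve neither the laser nor the noise, so a circuit that isolates perfectly at one operating point does so at all of them. *Among all single-pass circuits with $T_\leftarrow=0$, the largest forward transmission is*

$$
T_\to^{\max}=\max_{0<x<\beta}\,4(\beta-x)\,h(x)\,p\big(nh(x)\big),\qquad h(x)=x-\frac{(x-Y_0^2)_+^2}{x}, \tag{6}
$$

where $(y)_+=\max(y,0)$. This holds for every power, detuning and noise distribution, and it is positive whenever $\beta_d\neq1/2$. The optimum is reached by setting $Y^2=\min(x,Y_0^2)$, $X^2=2x-Y^2$ and

$$
u_1=\frac{Yf_x+iXf_y}{\sqrt{2x}},\qquad u_2=\frac{z_\perp^*}{\sqrt{\beta-x}},\qquad z_\perp=z-\frac{Xf_x+iYf_y}{\sqrt2}. \tag{7}
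$$

In this circuit $t=d_1=0$. The field leaving port 1 therefore contains neither the field entering port 2 nor the emission of the QD. The isolation holds for any quantum state of the reverse light, even while a forward signal is present.

In a weak field, Eq. (6) becomes

$$
T_\to^{\max}=p_0\times\begin{cases}\beta^2, & \mu\le 1/2,\\[2pt] 4Y_0^2\big(\sqrt{2\beta}-Y_0\big)^2, & \mu\ge 1/2.\end{cases} \tag{8}
$$

There is thus a sharp threshold at $\mu=1/2$, that is at

$$
\beta_d=\frac{2+\sqrt3}{4}\approx0.933 . \tag{9}
$$

Above it, Eq. (6) has the same value as for $\beta_d=1$ at every power, so further gains in directionality do not improve the best isolator. On resonance and without wandering, that value is

$$
T_\to^{\max}=\frac{4q\eta\beta^2}{\big(1+\sqrt{1+8\eta\beta n}\,\big)^2}. \tag{10}
$$

A different circuit is best if the aim is the largest difference $T_\to-T_\leftarrow$. *For a weak laser at the centre of a symmetric line, the maximum over all single-pass circuits is*

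$$
\max\,(T_\to-T_\leftarrow)=p_0\max_{0\le X\le X_0,\ 0\le Y\le Y_0}2XY(2-X^2-Y^2). \tag{11}
$$

It is reached by $u_{1,2}=(f_x\mp if_y)/\sqrt2$. If $Y_0^2\ge1/2$, the optimum has $X^2=Y^2=1/2$ and equals $p_0$. Otherwise it has $Y=Y_0$ and $X^2=\min\{X_0^2,(2-Y_0^2)/3\}$.

It follows that a single-pass circuit can make a noise-free QD into an ideal weak-field diode, with $T_\to=1$ and $T_\leftarrow=0$, precisely when $(\sqrt{\beta_R}-\sqrt{\beta_L})^2\ge1/2$. The bare waveguide corresponds to $X=X_0$, $Y=Y_0$, and for a chiral QD it is optimal only when $\beta(2+\mu)\le1$.

Equation (2) also turns the numerical account of reflection in Ref. [3] into an identity. The opposite Zeeman component has the time-reversed dipole $z^*$, which interchanges $d_j$ and $\kappa_j$. Suppose that the two lines have the same noise and can be probed separately. Let $I_+=|d_1|^2$ and $I_-=|\kappa_1|^2$ be the fractions of their emission that leave port 1. The product $d_1\kappa_1$ is the same for both lines, so the reflectivity changes obey

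$$
\Delta R_+(nI_+)=\Delta R_-(nI_-), \tag{12}
$$

where the argument is the input flux and each detuning is measured from its own line. The two spectra coincide in a weak field, and the line that is brighter in luminescence at a given port saturates later in reflection. The identity covers the Fano lineshapes produced by reflecting out-couplers and contains no fitted parameter.

To show the size of these effects we use the parameters of Ref. [3]: $\beta=0.7$, $\beta_d=0.95$, $\Gamma^{-1}=1$ ns, a dephasing time $\tau_d=0.8$ ns and $q=0.75$. We take $\Gamma_2=\Gamma/2+1/\tau_d$ and Gaussian wandering of standard deviation 4 μeV. At line centre $p_0=q\eta\sqrt\pi\,\xi\, e^{\xi^2}\mathrm{erfc}\,\xi$, with $\xi=\hbar\Gamma_2/(4\sqrt2\ \mu\mathrm{eV})$, which gives $p_0=0.062$. The resulting dip in the bare waveguide is 5.6%, close to the 5% modelled in that work. Table 1 compares the circuits.

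**Table 1.** Weak-field performance of the QD of Ref. [3], evaluated from the formulae in the text for ideal optics. Ports are labelled so that $T_\to\ge T_\leftarrow$. Bracketed values include leakage through the other Zeeman line, discussed below.

| Circuit | $T_\to$ | $T_\leftarrow$ | Isolation |
|---|---|---|---|
| Bare waveguide | 0.992 | 0.944 | 0.21 dB |
| Maximum contrast, Eq. (11) | 0.999 | 0.938 | 0.28 dB |
| Perfect isolation, Eq. (7) | 0.031 | 0 | infinite (37 dB) |
| Perfect isolation, Purcell factor 20 | 0.53 | 0 | infinite (26 dB) |

This QD has $\mu=0.436$, so its directionality already exceeds the threshold of Eq. (9). The required beam splitters have $\cos^2\phi=0.348$ and $\cos^2\psi=0.886$. No single-pass circuit with unit background transmission could exceed 0.28 dB with the same QD at line centre, because there $T_\leftarrow\ge(1-p_0)|t|^2$.

We next consider strong driving. In a bare waveguide each dip is at most $q/2n$, so the difference between the two transmitted fluxes never exceeds $q\Gamma/2$. A circuit can do better by feeding only a small part of the input to the QD and interfering its emission with the remainder. Let $M=\max_m 2\sqrt m\,|g(m)|$, which is the largest mean dipole $|\langle\sigma\rangle|$ that the laser can induce. Without wandering, $M=q\sqrt{\eta/8}$. *Over all single-pass circuits,*

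$$
\lim_{n\to\infty}\sqrt n\,\max\,(T_\to-T_\leftarrow)=\sqrt{8\beta}\,M\,\max\left\{\lambda,\frac1{\sqrt8}\right\}, \tag{13}
$$

$$
\lambda=\frac{1+r_*}{2}\sqrt{(1+\mu)(1-r_*)},\qquad r_*=\max\{\mu,\tfrac13\}. \tag{14}
$$

The flux difference therefore grows without limit, as $\sqrt n$. This is rectification on a bright background, and the isolation ratio of these circuits tends to unity.

The value $1/\sqrt8$ is available even without chirality, through saturation alone. The coefficient $\lambda$ peaks at $3\sqrt3/8=0.650$, again at $\mu=1/2$. A perfectly chiral QD gives only 0.544, while the QD of Ref. [3] gives 0.646.

Finally, we allow feedback. The coefficients then keep the form of Eq. (4), with $\Gamma$, $\beta$ and $\mu$ replaced by their values in situ (see *Methods*). The bounds above therefore apply to every broadband circuit, including cavities in the weak-coupling regime.

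Partial mirrors in the two Sagnac arms scale the two standing-wave emission rates independently. For any $\beta_d\ne1/2$ they can be chosen to give $\mu=0$ together with a prescribed Purcell factor $F$. Suppose the unguided decay, pure dephasing and wandering are unaffected. The best weak-field transmission at perfect isolation, over all circuits with that Purcell factor, is then

$$
T_\to^{\max}=\left(1-\frac{1-\beta}{F}\right)^2p_0(F), \tag{15}
$$

where $p_0(F)$ is evaluated with decay rate $F\Gamma$. This tends to $q$ as $F$ grows, leaving blinking as the only loss within the model. The resonator must remain broader than the QD line, which is a demanding condition at large $F$.

Two effects will make the isolation finite in practice. The first is imperfect adjustment. The triangle inequality gives $\sqrt{T_\leftarrow}\le|t|+2|d_1|\sqrt{\beta p_0}$. If $|t|$ and $|d_1|$ are at most $10^{-2}$, the third circuit of Table 1 has $T_\leftarrow\lesssim2\times10^{-4}$, about 22 dB below its forward transmission.

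The second is the other Zeeman line, which the circuit of Eq. (7) transmits in the reverse direction only. For a charged exciton with an unpolarised resident spin, the two lines act as independent transitions of equal weight. The weak-field isolation is then the ratio of $p_0$ for the two lines. The 0.16 meV splitting of Ref. [3] gives the bracketed values in Table 1. Polarising the spin would remove this leak. The coherent coupling between the two lines of a neutral exciton lies outside our model.

In conclusion, we have found the exact limits on perfect isolation, weak-field contrast and strong-field contrast for a two-level emitter in a broadband reciprocal circuit, and have given circuits that reach them. Perfect isolation requires neither perfect chirality nor a coherent or unsaturated emitter, and it costs nothing extra in transmission once $\beta_d\ge(2+\sqrt3)/4$. These are theoretical predictions and have not been tested experimentally. They indicate that existing nanobeam QDs are already directional enough for optimal isolators, and that effort is better spent on linewidth, blinking and Purcell enhancement.

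## Methods

***Circuits.*** We use input–output theory [18]. The fields entering and leaving the two ends of the waveguide obey $b=\Sigma a+\sqrt\Gamma\,c_0\sigma$. Here $\Sigma$ interchanges the two ends, $c_0=(\sqrt{\beta_L},\sqrt{\beta_R})^T$ and $\sigma$ is the lowering operator. The QD is driven by $c_0^\dagger\Sigma a$.

A passive reciprocal circuit has a symmetric scattering matrix of norm at most one. By Takagi's factorisation [19], such a matrix can be written $O^TDO$, with $O$ unitary and $D$ diagonal with entries in $[0,1]$. Replacing each entry $D_l$ by the block $\left(\begin{smallmatrix}D_l&\sqrt{1-D_l^2}\\ \sqrt{1-D_l^2}&-D_l\end{smallmatrix}\right)$ makes it symmetric and unitary. Losses thereby become extra ports with vacuum inputs, and we may write

$$
b_{\rm ext}=Ea_{\rm ext}+G^Tb,\qquad a=Ga_{\rm ext}+Rb .
$$

A single-pass circuit has $R=0$, and unitarity then gives $GG^\dagger=1$ and $EG^\dagger=0$. Hence

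$$
b_{\rm ext}=Ua_{\rm ext}+\sqrt\Gamma\,c\,\sigma,\qquad U=E+G^T\Sigma G,\qquad c=G^Tc_0 . \tag{16}
$$

The matrix $U$ is symmetric and unitary, the QD is driven by $c^\dagger Ua_{\rm ext}$, and

$$
\|c\|^2=\beta,\qquad |c^\dagger Uc^*|=|c_0^\dagger\Sigma c_0^*|=\beta\mu . \tag{17}
$$

Factorise $U=V^TV$ with $V$ unitary, let $u_k$ be the $k$th column of $V$, and put $z=V^*c$. Then $U_{jk}=u_j\cdot u_k$, $c_j=u_j\cdot z$ and $(c^\dagger U)_k=u_k\cdot z^*$, with $\|z\|^2=\beta$ and $|z\cdot z|=\beta\mu$. Choose the phase of $\sigma$ so that $z\cdot z\ge0$. The real and imaginary parts of $z$ are then orthogonal, and a real orthogonal change of basis gives Eq. (4).

Conversely, the coupler $C=\frac1{\sqrt2}\left(\begin{smallmatrix}1&-i\\1&i\end{smallmatrix}\right)$ satisfies $C^T\Sigma C=1$ and $C^Tc_0=(X_0,iY_0)^T/\sqrt2$. Adding mirror arms, and an interferometer whose first two columns are $u_1$ and $u_2$, realises any orthonormal pair. Only the real span of the real and imaginary parts of $u_1$, $u_2$ and $z$ matters. We may therefore fix $N=6$, so the set of circuits is compact.

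***Steady state.*** Let a coherent amplitude $\alpha$ enter port $k$, with $n=|\alpha|^2/\Gamma$ and $m=n|\kappa_k|^2$. For an active QD at fixed $\Delta$, the mean dipole $s$ and the excited population $\rho$ obey

$$
\dot s=-\Gamma_2(1-i\Delta)s-\sqrt\Gamma\kappa_k\alpha(1-2\rho),\qquad \dot\rho=-\Gamma\rho-2\sqrt\Gamma\,\mathrm{Re}(\kappa_k^*\alpha^*s).
$$

With $\mathcal N=1+\Delta^2+8\eta m$, the steady state is

$$
s=-\frac{2\kappa_k\alpha}{\sqrt\Gamma}\,\frac{\eta(1+i\Delta)}{\mathcal N},\qquad \rho=\frac{4\eta m}{\mathcal N}.
$$

The flux leaving port $j$ is

$$
|S_{jk}\alpha+\sqrt\Gamma d_js|^2+\Gamma|d_j|^2(\rho-|s|^2). \tag{18}
$$

Averaging over wandering and blinking gives Eq. (2). We shall use three properties. The function $p(m)$ decreases with $m$. The function $4mp(m)$ increases with $m$ and is at most $q/2$. Lastly,

$$
\rho-|s|^2=\frac{4\eta m\,[(1-\eta)(1+\Delta^2)+8\eta m]}{\mathcal N^2}>0\quad\text{for } m>0 . \tag{19}
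$$

***Projection lemma.*** *Let $u$ be a unit vector with $u\cdot z=0$ and $r=|u\cdot u|<1$. Let $z_\parallel$ be the orthogonal projection of $z$ onto the span of $u$ and $u^*$, and let $x=\|z_\parallel\|^2$. Then*

$$
|u\cdot z^*|^2=x(1-r^2),\qquad x(1-r)\le Y_0^2,\qquad x(1+r)\le X_0^2 . \tag{20}
$$

*If instead $r=1$, then $u\cdot z^*=0$. The same statements hold with $z$ and $z^*$ interchanged.*

To prove this, note that up to a phase

$$
u=\sqrt{\tfrac{1+r}2}\,k_1+i\sqrt{\tfrac{1-r}2}\,k_2,
$$

with $k_1,k_2$ real and orthonormal. If $r=1$, then $u$ is real up to a phase, so $u\cdot z^*=0$. If $r<1$, the condition $u\cdot z=0$ forces, again up to a phase,

$$
z_\parallel=\sqrt x\left(\sqrt{\tfrac{1-r}2}\,k_1+i\sqrt{\tfrac{1+r}2}\,k_2\right).
$$

This gives the first relation in Eq. (20), and also $|z_\parallel\cdot z_\parallel|=xr$. The remainder $z_\perp=z-z_\parallel$ is orthogonal to $k_1$ and $k_2$ and has squared norm $\beta-x$. Since $z\cdot z=z_\parallel\cdot z_\parallel+z_\perp\cdot z_\perp$, we have $|\beta\mu-xr|\le\beta-x$. The two signs give the two inequalities. Only $\|z\|$ and $|z\cdot z|$ were used, so $z^*$ may replace $z$.

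***Perfect isolation.*** Both terms in Eq. (18) are non-negative. By Eq. (19), $T_\leftarrow=0$ at any $n>0$ requires $d_1\kappa_2=0$, and then $T_\leftarrow=|t|^2$. This proves the stated criterion. With $t=0$ we have

$$
T_\to=4|d_2|^2|\kappa_1|^2p(n|\kappa_1|^2),
$$

which increases with both $|d_2|$ and $|\kappa_1|$. Write $\Phi(x)$ for the function maximised in Eq. (6), with $\Phi(0)=\Phi(\beta)=0$.

Suppose first that $d_1=0$, and apply the lemma to $u_1$. If $r=1$, then $\kappa_1=0$ and nothing is transmitted. Otherwise Eq. (20) gives $r\ge(1-Y_0^2/x)_+$, so $|\kappa_1|^2\le h(x)$. Since $t=0$, the vector $u_2$ is orthogonal to both $u_1$ and $u_1^*$. Hence $|d_2|^2=|u_2\cdot z_\perp|^2\le\beta-x$, and $T_\to\le\Phi(x)$.

Suppose instead that $\kappa_2=0$. The same argument applied to $u_2$ and $z^*$ gives $|d_2|^2\le h(x)$ and $|\kappa_1|^2\le x'$, where $x'=\beta-x$. Thus $T_\to\le4h(x)\,x'p(nx')$. There are two cases.

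- If $x\le x'$, then $h(x)\le x'$. Since $p$ is decreasing, the bound is at most $\Phi(x)$.
- If $x>x'$, then $h(x)x'\le x\,h(x')$, because $h(x)/x$ is non-increasing. Also $p(nx')\le p(nh(x'))$. The bound is therefore at most $\Phi(x')$.

It remains to check the circuit of Eq. (7). The choice of $X$ and $Y$ is allowed, since $X_0^2+Y_0^2=2\beta$ and $X_0\ge Y_0$. We have $f_x\cdot z=X/\sqrt2$ and $f_y\cdot z=iY/\sqrt2$, so $z_\perp$ is orthogonal to $f_x$ and $f_y$ and has squared norm $\beta-x$. The vectors $u_1$ and $u_2$ are therefore orthonormal, with

$$
t=d_1=0,\qquad |\kappa_1|^2=X^2Y^2/x=h(x),\qquad |d_2|^2=\beta-x .
$$

This proves Eq. (6).

For a perfectly chiral QD, $h(x)=x$. The maximum then lies at $x\le\beta/2$, because $x(\beta-x)$ is symmetric about $\beta/2$ and $p$ is decreasing. In general $h(x)\le x$, with equality on all of $x\le\beta/2$ exactly when $Y_0^2\ge\beta/2$, that is when $\mu\le1/2$. This gives the threshold.

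At $n=0$ the maximum lies at $x=\beta/2$ if $\mu\le1/2$, and at $x=Y_0\sqrt{\beta/2}$ otherwise, giving Eq. (8). On resonance without wandering, $4q\eta x(\beta-x)/(1+8\eta nx)$ is largest at $x=\beta/(1+\sqrt{1+8\eta\beta n})$, giving Eq. (10).

***Weak-field contrast.*** At the centre of a symmetric line $g(0)=p_0$ is real. For $j\neq k$, Eq. (2) becomes

$$
T_{jk}=(1-p_0)|t|^2+p_0\,|u_j^TWu_k|^2,\qquad W=1-2zz^\dagger .
$$

The symmetric part of $W$ is $\mathrm{diag}(w_1,w_2,1,\dots,1)$, with $w_1=1-X_0^2$ and $w_2=1-Y_0^2$. Since $w_2\ge w_1$ and $w_1+w_2=2-2\beta\ge0$, we have $w_2\ge|w_1|$. The antisymmetric part of $W$ is $iX_0Y_0(e_1e_2^T-e_2e_1^T)$.

Write $u_{1,2}=(v_1\mp iv_2)/\sqrt2$, with $v_1,v_2$ orthonormal. Let $P$ consist of the first two rows of the matrix $(v_1\ v_2)$, and $Q$ of the remaining rows. A common phase of $v_1$ and $v_2$ makes $\det P\ge0$. The symmetric and antisymmetric parts of $W$ contribute

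$$
A=\tfrac12\left(\tau+\mathrm{tr}\,Q^TQ\right),\qquad B=X_0Y_0\det P,\qquad\text{where }\ \tau=\mathrm{tr}\left[P^T\mathrm{diag}(w_1,w_2)P\right],
$$

and $T_\to-T_\leftarrow=p_0(|A+B|^2-|A-B|^2)=4p_0B\,\mathrm{Re}A$.

Let $h_1\le h_2\le1$ be the eigenvalues of $PP^\dagger$. Then $\det P=\sqrt{h_1h_2}$ and $|\mathrm{tr}\,Q^TQ|\le\mathrm{tr}\,Q^\dagger Q=2-h_1-h_2$. We claim that

$$
\mathrm{Re}\,\tau\le w_1h_1+w_2h_2 . \tag{21}
$$

Put $L=\mathrm{diag}(\sqrt{w_1},\sqrt{w_2})P$, so that $\tau=\sum L_{jk}^2$. Because $w_2\ge|w_1|$,

$$
\|L\|^2\equiv\sum|L_{jk}|^2\le|w_1|h_1+w_2h_2 .
$$

This proves Eq. (21) when $w_1\ge0$. When $w_1<0$, we have $\det L=i\ell$ with $\ell$ real and $\ell^2=|w_1|w_2h_1h_2$. The identity

$$
\tau\pm2\det L=(L_{11}\pm L_{22})^2+(L_{12}\mp L_{21})^2
$$

and the triangle inequality give

$$
2\sqrt{(\mathrm{Re}\,\tau)^2+4\ell^2}\le|\tau+2i\ell|+|\tau-2i\ell|\le2\|L\|^2 .
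$$

Hence $(\mathrm{Re}\,\tau)^2\le(w_2h_2-|w_1|h_1)^2$. Since $w_2h_2\ge|w_1|h_1$, Eq. (21) follows.

Setting $X=X_0\sqrt{h_1}$ and $Y=Y_0\sqrt{h_2}$ now gives $T_\to-T_\leftarrow\le2p_0XY(2-X^2-Y^2)$. The choice $v_1=f_x$, $v_2=f_y$ attains this value for every allowed $X$ and $Y$, which proves Eq. (11).

To locate the maximum, note that $2XY(2-X^2-Y^2)\le4XY(1-XY)\le1$, with equality only at $X^2=Y^2=1/2$. If $0<Y_0^2<1/2$, a maximum with $Y<Y_0$ would require $X^2+3Y^2=2$ and $3X^2+Y^2\le2$. These imply $Y^2\ge1/2$, a contradiction. Thus $Y=Y_0$, and maximising over $X$ gives the stated value.

***Strong-field contrast.*** The last term of Eq. (2) is at most $\beta/2n$. With $m_k=n|\kappa_k|^2$ and $M_k=2\sqrt{m_k}\,|g(m_k)|\le M$, we obtain

$$
\sqrt n\,(T_\to-T_\leftarrow)\le2|t|\left(M_1|d_2|+M_2|d_1|\right)+\frac{\beta}{2\sqrt n}. \tag{22}
$$

For each $\Delta$, the quantity $2\eta\sqrt{m(1+\Delta^2)}/\mathcal N$ is at most $\sqrt{\eta/8}$ and vanishes as $m\to\infty$. By dominated convergence, $M_k\to0$ when $m_k\to\infty$. It also follows that the maximum defining $M$ is attained at a finite value $m_*$.

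Take any sequence of circuits with $n\to\infty$ and pass to a convergent subsequence. Port $k$ contributes to the limit of Eq. (22) only if $\kappa_k\to0$. If neither port does, the limit is zero.

Suppose that only one coupling vanishes in the limit, say $\kappa_1$. Then $u_1$ is orthogonal to $z$, and Bessel's inequality gives $|t|^2+|d_2|^2/\beta\le1$. Hence $|t||d_2|\le\sqrt\beta/2$, and the limit is at most $M\sqrt\beta$. Equality in the bound on $|t||d_2|$ holds for

$$
u_1=\frac{e_3+ie_4}{\sqrt2},\qquad u_2=\frac{u_1^*+z^*/\sqrt\beta}{\sqrt2},
$$

for which $d_1=0$.

Suppose that both couplings vanish. Choose the port phases so that $d_1,d_2\ge0$, and put $v_\pm=(u_1\pm u_2)/\sqrt2$ and $r=|v_+\cdot v_+|$. Then

$$
|t|=\tfrac12|v_+\cdot v_+-v_-\cdot v_-|\le\tfrac12(1+r),\qquad d_1+d_2=\sqrt2\,v_+\cdot z .
$$

Since $v_+\cdot z^*=0$, the lemma gives $|v_+\cdot z|^2\le\beta\min\{(1+\mu)(1-r),(1-\mu)(1+r)\}$. The resulting bound on $|t|(d_1+d_2)$ increases with $r$ for $r\le\mu$. For $r\ge\mu$ it is proportional to $(1+r)\sqrt{1-r}$, which peaks at $r=1/3$. The maximum is therefore at $r=r_*$, and

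$$
|t|(d_1+d_2)\le\sqrt{2\beta}\,\lambda .
$$

Equality holds for

$$
v_+=\frac{Yf_x-iXf_y}{\sqrt{X^2+Y^2}},\qquad v_-=e_5,\qquad X=X_0,\qquad Y^2=X_0^2\,\frac{1-r_*}{1+r_*},
$$

which is allowed because $r_*\ge\mu$. The two cases together give the upper bound in Eq. (13).

To reach the bound, start from the better of the two extremal circuits. For each port whose coupling vanishes, replace $u_k$ by $u_k+\epsilon_kz/\beta$ with $|\epsilon_k|^2=m_*/n$, and orthonormalise. Then $\kappa_k=\epsilon_k+O(n^{-3/2})$, while $t$ and the $d_j$ change by $O(n^{-1/2})$. The phases of the $\epsilon_k$ are free. Choosing them to make the interference constructive in $T_\to$ and destructive in $T_\leftarrow$ gives equality in the limit.

***Feedback.*** For $R\ne0$ we assume negligible delays and that $\Sigma-R$ is invertible. Eliminating the internal fields by the feedback rule of Ref. [20] gives Eq. (16) again, with a shifted transition frequency and

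$$
U=E+G^T(\Sigma-R)^{-1}G .
$$

The emission vector becomes $\sqrt\Gamma\,G^T(1-\Sigma R)^{-1}c_0$. The matrix $U$ is still symmetric and unitary. We define the in-situ $\Gamma$ as the new total decay rate, and the in-situ $\beta$ and $\mu$ by Eq. (17). The derivation of Eq. (4), and hence every bound, then applies unchanged.

For the construction, each Sagnac arm $l=1,2$ obeys $b_l=a_l+\sqrt\Gamma z_l\sigma$. Insert a mirror of real amplitude reflectivity $r_l$, so that

$$
a_l=r_lb_l+\sqrt{1-r_l^2}\,a_l',\qquad b_l'=\sqrt{1-r_l^2}\,b_l-r_la_l' .
$$

Solving gives $b_l'=a_l'+\sqrt{F_l\Gamma}\,z_l\sigma$, with $F_l=(1+r_l)/(1-r_l)$. There is no frequency shift, because $r_l$ is real.

Now choose $F_1X_0^2=F_2Y_0^2=F-1+\beta$, which is possible whenever $Y_0>0$ and $F>1-\beta$. The total decay rate is then $F\Gamma$, with $\mu=0$ and an in-situ $\beta$-factor of $1-(1-\beta)/F$. Every circuit with this Purcell factor and the same unguided decay has that $\beta$-factor. Equation (8) therefore shows that Eq. (15) is both an upper bound and attained.
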